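\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of Stevenson's theorem]{A Short Proof of Stevenson's Embedding Theorem for Hofer's Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevenson showed that the cube $[0,1]^\infty$ embeds quasi-isometrically into the Hamiltonian diffeomorphism group of a closed monotone or negative monotone symplectic manifold, with constants determined by the size of an embedded ball. We give a short proof under the same hypotheses, and obtain an embedding which is isometric up to scale. The proof computes the spectral invariant of a single tent-shaped radial function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

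Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. A Hamiltonian $H:[0,1]\times M\to\R$ has a flow $\phi_H^t$, determined by $\omega(X_{H_t},\cdot)=-dH_t$, and a length
\[
\|H\|=\int_0^1\Big(\max_M H_t-\min_M H_t\Big)\,dt .
\]
The maps $\phi_H^1$ form the group $Ham(M,\omega)$, on which \emph{Hofer's metric} is
\[
d_H(\phi,\psi)=\inf\{\|K\| : \phi_K^1=\phi^{-1}\psi\}.
\]
We write $[0,1]^\infty$ for the set of finitely supported sequences in $[0,1]$, and $B(A)$ for the ball $\{z\in\mathbb{C}^n:\pi|z|^2\le A\}$ of capacity $A$. Our aim is a short proof of the main theorem of \cite{St}.

\begin{theorem}[Stevenson]\label{main}
Let $M$ be monotone or negative monotone, with rationality constant $\gamma$. Assume that $B(2\pi R)$ embeds symplectically in $M$, and that $\gamma=0$ or $\gamma\ge4\pi R$. For each $\eps>0$ there is an embedding $\Phi:[0,1]^\infty\to Ham(M,\omega)$ such that, for all $a$ and $b$,
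\[
2\pi R\|a-b\|_{\ell^\infty}-\eps\le d_H(\Phi(a),\Phi(b))\le4\pi R\|a-b\|_{\ell^\infty}.
\]
\end{theorem}

The first hypothesis means that $[\omega]=\lambda c_1$ on $\pi_2(M)$ for some $\lambda\in\R$, possibly zero. The numbers $N,\gamma\ge0$ are defined by $c_1(\pi_2(M))=N\Z$ and $\gamma=|\lambda|N$. When $N=0$ we take $\lambda=0$. We prove the following, which gives Theorem \ref{main} on choosing $D\ge2\pi R-\eps$, since $\|a-b\|_{\ell^\infty}\le1$.

\begin{theorem}\label{iso}
Under the hypotheses of Theorem \ref{main}, for each $D\in(0,2\pi R)$ there is a map $\Phi:[0,1]^\infty\to Ham(M,\omega)$ with $d_H(\Phi(a),\Phi(b))=D\|a-b\|_{\ell^\infty}$ for all $a$ and $b$.
\end{theorem}

Unbounded quasi-flats in $Ham(M,\omega)$ are known under other assumptions on $M$. Py \cite{Py} and Usher \cite{U3} gave early examples. The two-sphere was treated in \cite{CHS} and \cite{PS}, and manifolds with suitable heavy subsets in \cite{Sun}, \cite{FZ} and \cite{JK}. These results do not cover all the manifolds of Theorem \ref{main}, and the only earlier proof of it that we know is Stevenson's. He constructs barcodes for piecewise linear radial functions, proves three theorems about which end of a bar a corner of the graph can contribute, and then follows one bar through two homotopies in five cases.

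We use instead the spectral invariant $c$ of the fundamental class. Its advantage over the length of a bar is that it is monotone in the Hamiltonian. Like Stevenson's, our Hamiltonians are sums of bumps on thin concentric shells. Monotonicity lets us replace such a sum by one thin tent placed under its maximum, so the other bumps never enter the calculation. To compute $c$ of the tent, we observe that one of its two sides can be flattened without changing $c$. The price is that we use the triangle inequality for $c$, which \cite{St} does not need. In one case, which requires $\lambda>0$ and $N>2n$ and of which we know no example, we also quote a general inequality of Kislev and Shelukhin \cite{KS}.

No result of \cite{St} is used, but several ideas are borrowed. The smoothing and enumeration of orbits in Section \ref{radial} follow Seyfaddini \cite{Sey} and Stevenson. Stevenson also divides his cases by comparing $n\lambda$ with the capacity of the ball, and his use of degree $-3n$ suggested our use of degree $3n$. Index restrictions on the spectral invariants of radial functions appear in \cite{Sey,Is,Ta}. Case 1 below adapts the argument that Cant and Zhang \cite{CZ} give for hypersurfaces of restricted contact type; see also Ginzburg \cite{Gi}. Lemma \ref{loops} combines Oh's criterion for minimizing length \cite{Oh3} with a spectral form of the ``no short loops'' argument of Lalonde and McDuff \cite{LM}.

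Sections \ref{floer} and \ref{spectral} fix conventions and recall the facts we quote. Section \ref{radial} lists the orbits of a tent, and Section \ref{proof} proves Theorem \ref{iso}. From now on we put
\[
A=2\pi R,\qquad \kappa=n\lambda,
\]
and regard $B(A)$ and the spheres $S_r=\{\pi|z|^2=r\}$, $0<r<A$, as subsets of $M$. Thus $\gamma=0$ or $\gamma\ge2A$.

\section{Hamiltonian Floer homology}\label{floer}

A \emph{capped orbit} of $H$ is a one-periodic orbit $u$ together with a disk $v$ bounding it, two disks being identified when they differ by a sphere of Chern number zero. Its \emph{action} is $\int_0^1H_t(u(t))\,dt-\int v^*\omega$, and $\operatorname{Spec}(H)$ is the set of all actions.

For non-degenerate $H$, the capped orbits generate the Floer complex $CF_*(H)$, whose differential lowers action and has degree $-1$. We take coefficients in $\Z/2$ if $\lambda>0$, and in $\mathbb{Q}$ otherwise. The grading is by the Conley--Zehnder index, normalized so that a critical point of index $p$ of a $C^2$-small Morse function has degree $p-n$. The changes of capping are indexed by $m\in N\Z$, and
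\begin{equation}\label{recap}
\text{recapping by $m$ adds $2m$ to the degree and $\lambda m$ to the action.}
\end{equation}
There is a canonical isomorphism
\begin{equation}\label{pss}
HF_d(H)\cong\bigoplus_{m\in N\Z}H_{d+n-2m}(M),
\end{equation}
so the fundamental class $[M]$ lies in $HF_n(H)$.

\section{Spectral invariants}\label{spectral}

\subsection{The spectral norm}
For non-degenerate $H$, the action of a chain is the largest action of a generator occurring in it, and $c(H)$ is the least action of a cycle representing $[M]$. The Hamiltonians $\bar H_t=-H_t\circ\phi_H^t$ and $(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1}$ generate $(\phi_H^t)^{-1}$ and $\phi_H^t\phi_K^t$, and $\operatorname{Spec}(\bar H)=-\operatorname{Spec}(H)$. Put
\[
\nu(H)=c(H)+c(\bar H).
\]
The function $c$ extends to all smooth Hamiltonians and has the following standard properties; see \cite{Sch,Oh1,Oh2} and \cite[\S12.4]{MS}.

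\begin{enumerate}
\item[(P1)] $c(0)=0$, and $\int_0^1\min(H_t-K_t)\,dt\le c(H)-c(K)\le\int_0^1\max(H_t-K_t)\,dt$.
\item[(P2)] $c(H)\in\operatorname{Spec}(H)$. If $H$ is non-degenerate, $c(H)$ is the action of a generator of degree $n$.
\item[(P3)] $c(H\#K)\le c(H)+c(K)$.
\item[(P4)] $\nu(H)>0$ if $\phi_H^1\ne\mathrm{id}$.
\end{enumerate}

Since $(\bar K\#H)_t=(H_t-K_t)\circ\phi_K^t$, properties (P1) and (P3) give
\begin{equation}\label{norm}
0\le\nu(H)\le\|H\|,\qquad|\nu(H)-\nu(K)|\le\nu(\bar K\#H)\le\|H-K\|.
\end{equation}
Thus $c$ and $\nu$ extend to continuous functions by uniform approximation. The extended $c$ is monotone and commutes with adding constants. For autonomous $F$ we have $c(F)\le\max F$ and $\nu(F)=c(F)+c(-F)$.

\begin{lemma}\label{loops}
If $H$ is smooth and $\nu(H)=\|H\|<A$, then $d_H(\mathrm{id},\phi_H^1)=\|H\|$.
\end{lemma}

\begin{proof}
Suppose $\phi_K^1=\phi_H^1$ and $\|K\|\le\|H\|$. Then $L=\bar K\#H$ generates a loop. Its orbits form a connected family of critical points of the action, so $\operatorname{Spec}(L)$ is a single coset of $\gamma\Z$. By (P2), $\nu(L)\in\gamma\Z$. But $0\le\nu(L)<2A$ by \eqref{norm}, so $\nu(L)=0$. Using \eqref{norm} again, $\|K\|\ge\nu(K)=\nu(H)=\|H\|$.
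\end{proof}

\subsection{Boundary depth}
Kislev and Shelukhin proved that $\nu$ bounds Usher's boundary depth \cite{U2}. We need this only in Case 3 of Section \ref{proof}, in the following form.

\begin{theorem}[{\cite[Theorem A]{KS}}]\label{ks}
Let $\lambda>0$ and let $H$ be non-degenerate. If a non-zero boundary in $CF_*(H)$ has action at most $s$, and all its primitives have action at least $t$, then $\nu(H)\ge t-s$.
\end{theorem}

\section{Radially symmetric Hamiltonians}\label{radial}

In a ball, the flow of $f(\pi|z|^2)$ is $z\mapsto e^{2\pi\sqrt{-1}f'(\pi|z|^2)t}z$. Its one-periodic points are the center and the spheres $S_s$ with $f'(s)=l\in\Z$. Capped inside the ball, the orbits on such a sphere have action $f(s)-ls$. We begin with a well-known consequence (compare \cite{U1}).

\begin{lemma}\label{ball}
Let $0<h<s\le A$, and let $F:M\to[0,\infty)$ be continuous. If $F\ge h$ on some symplectically embedded copy of $B(s)$, then $c(F)\ge h$.
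\end{lemma}

\begin{proof}
Choose a smooth $g:[0,s]\to[0,h]$ with $g(0)=h$, with $g=0$ near $s$, and with $-1<g'<0$ wherever $g>0$. Let $G=g(\pi|z|^2)$ on the given ball and $G=0$ elsewhere. Then $\operatorname{Spec}(G)=\{0,h\}+\gamma\Z$. Since $c(-G)\le0$, (P4) gives $0<\nu(G)\le c(G)\le h$. As $\gamma=0$ or $\gamma>h$, it follows that $h=c(G)\le c(F)$.
\end{proof}

Extend $\pi|z|^2$ from $B(A)$ to a Morse function $\rho$ on $M$ whose only local minimum is the center of the ball. This is possible because the complement of the ball is connected, so that critical points of index $0$ in it can be cancelled \cite[Theorem 8.1]{Mi}. Then $\rho>A$ outside $B(A)$.

Fix numbers $h,r,\eta$ such that, with $r_\pm=r\pm\eta$,
\[
0<h<r_-<r<r_+<A .
\]
For $x,y\in[0,h]$, let $f_{x,y}$ be the continuous function which equals $x$ on $[0,r_-]$, $h$ at $r$, and $y$ on $[r_+,\infty)$, and is linear on $[r_-,r]$ and $[r,r_+]$. Put $F_{x,y}=f_{x,y}\circ\rho$. Thus $F_{0,0}$ is a thin tent over $S_r$, and $F_{h,0}$ is a plateau over $B(r)$.

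\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\draw[->] (0,0)--(9.5,0) node[right]{$\rho$};
\draw[->] (0,0)--(0,3);
\draw[very thick] (0,1.3)--(4.4,1.3)--(5.2,2.5)--(6,.6)--(9,.6);
\draw[dotted] (0,2.5)--(5.2,2.5)--(5.2,0);
\draw[dotted] (0,.6)--(6,.6)--(6,0);
\draw[dotted] (4.4,1.3)--(4.4,0);
\node[left] at (0,2.5){$h$};
\node[left] at (0,1.3){$x$};
\node[left] at (0,.6){$y$};
\node[below] at (4.4,0){$r_-$};
\node[below] at (5.2,0){$r$};
\node[below] at (6,0){$r_+$};
\end{tikzpicture}
\caption{The function $f_{x,y}$.}
\end{figure}

\begin{lemma}\label{list}
For each $\delta>0$ there is a non-degenerate $H$ with $|H-F_{x,y}|<\delta$ such that, for every $k\in\Z$, each generator of degree $n+2k$ has action within $\delta$ of $k\lambda+\alpha$, where $\alpha$ is one of the following numbers:
\[
\begin{array}{lll}
\mathrm{(A1)}& x+r_-+j(\kappa-r_-),& j\ge1,\\
\mathrm{(A2)}& h+j(\kappa-r),& \\
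\mathrm{(A3)}& y+r_++j(\kappa-r_+),& j\le0,\\
\mathrm{(A4)}& y+q\lambda,& 1\le q\le n.
\end{array}
\]
Here $j$ and $q$ are integers with $jn+k\in N\Z$ and $q+k\in N\Z$.

If $(x,y)=(h,0)$ and $\eta<h$, then moreover $j=1$ in \textup{(A1)}, $j\le0$ in \textup{(A2)}, and $H$ has a generator of degree $3n-1$ with action within $\delta$ of $r_+$.
\end{lemma}

\begin{proof}
Tilt the four linear pieces of $f_{x,y}$ slightly, so that their slopes $s_1,\dots,s_4$, read from left to right, are not integers and satisfy $s_3<s_4<0<s_1<s_2$. Round the corners in small intervals to get a smooth $f$, with $f''>0$ inside the intervals at $r_\pm$ and $f''<0$ inside the one at $r$. As $s_4$ is small, the one-periodic orbits of $f\circ\rho$ outside the ball are the critical points of $\rho$. As $s_4<0$, none of these is a local maximum of $f\circ\rho$.

Each corner contributes one sphere of orbits for each integer $l$ between the adjacent slopes. We split these spheres in the standard way \cite{CFHW,Oa,Sey}. In the frame rotating by $e^{2\pi\sqrt{-1}lt}$, the flow is generated by $f\circ\rho-l\rho$, for which the sphere is a Morse--Bott minimum if $f''>0$ and a Morse--Bott maximum if $f''<0$. A small local perturbation in this frame leaves two non-degenerate orbits. They are critical points of indices $0,2n-1$ in the first case and $2n,1$ in the second, and the rotation adds $-2ln$ to their degrees.

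Let $H$ be the result. With constant cappings or cappings inside the ball, its orbits are as follows, the actions being correct up to an error that we can make less than $\delta$.
\[
\begin{array}{llll}
\text{location}&&\text{action}&\text{degrees}\\ \hline
\text{center}&&x&-n\\
\text{corner }r_-&l\ge1&x-lr_-&-2ln-n,\quad-2ln+n-1\\
\text{corner }r&&h-lr&-2ln+n,\quad-2ln-n+1\\
\text{corner }r_+&l\le-1&y-lr_+&-2ln-n,\quad-2ln+n-1\\
\text{outside}&0\le p<2n&y&p-n
\end{array}
\]
Now apply \eqref{recap}. By parity, only the first degree in each row can be recapped to $n+2k$. In the first four rows this requires $m=jn+k$, where $j$ is $1$, $l+1$, $l$, $l+1$ respectively, and we obtain (A1)--(A3). In the last row it requires $m=q+k$ with $q=n-p/2$, and we obtain (A4).

If $(x,y)=(h,0)$ and $\eta<h$, we may take $s_2<1$ and $s_3<-1$. Then no $l\ge1$ occurs, and $l=-1$ does occur at $r_+$. This gives the last assertion.
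\end{proof}

The numbers (A1)--(A4) with $k=0$ form a closed countable set. By (P1) and (P2), letting $\delta\to0$,
\begin{equation}\label{member}
c(F_{x,y})\text{ is at most $h$ and is one of the numbers (A1)--(A4) with $k=0$.}
\end{equation}

\section{Proof of the main theorem}\label{proof}

Given $D\in(0,A)$, choose disjoint closed intervals $I_1,I_2,\dots$ in $(D,A)$ and smooth functions $f_i$ supported in $I_i$ with $\max f_i=D/2$ and $\min f_i=-D/2$. For a finitely supported real sequence $a$, put
\[
G_a=\sum_ia_i\,f_i\circ\rho,\qquad\Phi(a)=\phi^1_{G_a}.
\]
That $\Phi$ has the required property will follow from the next statement.

\begin{theorem}\label{sphere}
Let $F:M\to\R$ be continuous, with $\max F-\min F<r<A$. If $F$ attains its maximum at every point of $S_r$, then $c(F)=\max F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{iso}, assuming Theorem \ref{sphere}]
Let $a,b\in[0,1]^\infty$ and $G=G_{b-a}$. Functions of $\rho$ Poisson commute, so $\Phi(a)^{-1}\Phi(b)=\phi_G^1$. We have $\|G\|=D\|a-b\|_{\ell^\infty}\le D$, and each of $G$ and $-G$ attains its maximum along a sphere $S_r$ with $D<r<A$. Hence $\nu(G)=c(G)+c(-G)=\|G\|$, and Lemma \ref{loops} gives $d_H(\Phi(a),\Phi(b))=\|G\|$.
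\end{proof}

By monotonicity, Theorem \ref{sphere} reduces to an estimate for the tent.

\begin{lemma}\label{tent}
If $\kappa\ge r$ or $\kappa<h-\eta$, then $c(F_{0,0})\ge h-\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sphere}, assuming Lemma \ref{tent}]
Choose $h<r$ larger than $\max F-\min F$, and also larger than $\kappa$ if $\kappa<r$. Add a constant to $F$ so that $\max F=h$; then $F>0$. Given $\delta>0$, for all small $\eta$ we have $F\ge F_{0,0}-\delta$ and Lemma \ref{tent} applies. So $c(F)\ge h-\eta-\delta$, and therefore $c(F)=h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tent}]
We apply \eqref{member} in three cases.

\medskip
\noindent\textbf{Case 1} \ $\kappa\le0$.

Take $x=y=0$. The numbers (A1) and (A4) are at most $0$, as are the numbers (A2) with $j\ge1$. All the others are at least $h$. But $c(F_{0,0})>0$, by Lemma \ref{ball} applied with a small height to a small ball centered on $S_r$. Hence $c(F_{0,0})=h$.

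\medskip
\noindent\textbf{Case 2} \ $\kappa\ge r$.

Take $y=0$ and let $x$ vary. The numbers (A1) are at least $r_->h$, and the others do not depend on $x$. So the continuous function $x\mapsto c(F_{x,0})$ takes only countably many values, and is constant. By Lemma \ref{ball} applied to $B(r)$,
\[
c(F_{0,0})=c(F_{h,0})\ge h .
\]

\medskip
\noindent\textbf{Case 3} \ $0<\kappa<h-\eta$.

Here $\lambda N=\gamma\ge2A>2n\lambda$, so $N>2n$. In particular $n\ge2$, since a surface has $N\le2$.

Take $x=0$ and let $y$ vary. The numbers (A3) are at least $r_+>h$, the numbers (A4) do not occur because $N>n$, and the others do not depend on $y$. As in Case 2, $c(F_{0,y})$ is constant. The plateau $P=F_{h,0}$ satisfies $F_{0,h}\ge h-P$ and $c(P)\le h$, so
\[
c(F_{0,0})=c(F_{0,h})\ge h+c(-P)\ge\nu(P).
\]

It remains to show that $\nu(P)\ge h-\eta$. Let $H$ approximate $P$ as in Lemma \ref{list}, and let $k\in\{n-1,n\}$. The interval $[k,k+n]$ contains no multiple of $N$. This excludes (A1), where $j=1$; it also excludes (A4), and $j=0$ in (A2) and (A3). We are left with (A2) and (A3) for $j\le-1$, and these numbers are at least $h+r-\kappa$. Therefore
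\begin{itemize}
\item every generator of degree $3n-2$ has action at least $h+r-\lambda-\delta$;
\item every generator of degree $3n$ has action at least $h+r-\delta$.
\end{itemize}
Lemma \ref{list} also provides a generator $\xi$ of degree $3n-1$ with action at most $r+\eta+\delta$. Since $\lambda<h-\eta$, for small $\delta$ it lies below every generator of degree $3n-2$, and so it is a cycle. It is a boundary, because $HF_{3n-1}(H)=0$ by \eqref{pss} and $N>2n$. Theorem \ref{ks} now gives $\nu(H)\ge h-\eta-2\delta$. Letting $\delta\to0$, we get $\nu(P)\ge h-\eta$.
\end{proof}

\end{document}
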